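\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\varGamma}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The $H^{-1}$-norm of thin tubes]{A short proof of the elastica limit for the $H^{-1}$-norm of thin tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Gennip and Peletier proved that the squared $H^{-1}$-norm of the constant $1$ on the $\e$-neighbourhood of a system of closed plane curves, after subtraction of its leading term and rescaling, $\Gamma$-converges to a multiple of the integral of the squared curvature. They also obtained compactness in $W^{1,2}$ and an asymptotic development for open curves.

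We give a short, self-contained proof of these three results. Subtracting a parabolic profile yields an exact formula for the rescaled energy. Completing a square in this formula gives the upper bound, and inserting trigonometric polynomials gives compactness and the lower bound. Touching curves are separated by sorting their local graphs, so that no desingularisation theorem has to be quoted.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded open set $\Omega\subset\R^2$ consider the quantity
\[
F(\Omega):=\|1\|_{H^{-1}(\Omega)}^2=\sup\Bigl\{\int_\Omega\bigl(2u-|\nabla u|^2\bigr)\,dx:\ u\in W_0^{1,2}(\Omega)\Bigr\},
\]
known in elasticity as the torsional rigidity. Let $T_\e\gamma$ be the set of points at distance less than $\e$ from a curve $\gamma$ with length $\ell(\gamma)$ and curvature $\kappa$. Van Gennip and Peletier~\cite{vGP} showed that a smooth simple open curve with straight ends satisfies
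\begin{equation}\label{eq:devel}
F(T_\e\gamma)=\frac23\e^3\ell(\gamma)+2\alpha\e^4+\frac2{45}\e^5\int_\gamma\kappa^2+O(\e^6)\qquad\text{as }\e\to0,
\end{equation}
with a universal constant $\alpha>0$. Closed curves have no term of order $\e^4$. The main theorem of~\cite{vGP} identifies the curvature term as a $\Gamma$-limit, so that the curves may depend on $\e$ and may touch in the limit. Our purpose is to prove that theorem, the accompanying compactness result, and~\eqref{eq:devel} by simpler means.

\subsection{Motivation}

The problem arose from models of pattern formation in which mass concentrates along curves, and in which a non-local energy resists bending; see~\cite{vGP,PR}, and~\cite{MNS} for a recent result of the same type. Such a limit presents two difficulties. The energy hardly notices oscillations of the curvature on scales below $\e$, so the usual compactness in $W^{2,2}$ is not available. In addition, a limit curve can touch itself along a complicated set, and these contacts have to be removed before a tube can be built around it. In the present problem both difficulties have elementary solutions.

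\subsection{Curvature and regularity}

Overlap within a tube is excluded by a bound on the \emph{global radius of curvature} $\rho$ of Gonzalez and Maddocks~\cite{GM}. For a curve, or a family of curves, $\rho$ is the infimum of the circumradius $r(x,y,z)$ over all non-collinear triples of points on the trace. Tubes of half-width $\e$ are considered only when $\rho\ge\e$.

\subsection{Systems of curves}

As in~\cite{vGP}, we work with the systems of curves of Bellettini and Mugnai~\cite{BM}. A \emph{system} $\G$ is a finite family of closed curves, and two systems are identified if they pass through each point of the plane equally often. The resulting classes form the sets $SC^{1,2}$ and $SC^{2,2}$, according to the Sobolev regularity of the curves. A $W^{2,2}$-system is \emph{embedded} if it has no multiple points. It is \emph{without transverse crossings} if all branches through any given point share one tangent line, and $\mathcal S_0\subset SC^{2,2}$ denotes the set of such systems. Section~\ref{sec:systems} contains the precise definitions.

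\subsection{Compactness and $\Gamma$-convergence}

On $SC^{1,2}$ define
\begin{align*}
\cG_\e(\G)&:=\begin{cases}\e^{-5}\bigl(F(T_\e\G)-\frac23\e^3\ell(\G)\bigr)&\text{if $\G$ is embedded and $\rho(\G)\ge\e$,}\\ +\infty&\text{otherwise,}\end{cases}\\
\cG_0(\G)&:=\begin{cases}\frac2{45}\int_\G\kappa^2&\text{if $\G\in\mathcal S_0$,}\\ +\infty&\text{otherwise,}\end{cases}
\end{align*}
where $\int_\G$ is the sum of the arc length integrals over the curves of $\G$. The following two theorems are due to van Gennip and Peletier.

\begin{thrm}\label{th:compact}
Suppose that $\e_n\downarrow0$, that the systems $\G^n$ lie in a common bounded subset of $\R^2$, and that $\ell(\G^n)$ and $\cG_{\e_n}(\G^n)$ are bounded from above. Then a subsequence of $\G^n$ converges in $SC^{1,2}$ to an element of $\mathcal S_0$.
\end{thrm}

\begin{thrm}\label{th:gamma}
Suppose that $\e_n\downarrow0$ and $\G\in SC^{1,2}$.
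\begin{enumerate}
\item Every sequence $\G^n\to\G$ in $SC^{1,2}$ satisfies $\liminf_n\cG_{\e_n}(\G^n)\ge\cG_0(\G)$.
\item Some sequence $\G^n\to\G$ in $SC^{1,2}$ satisfies $\limsup_n\cG_{\e_n}(\G^n)\le\cG_0(\G)$.
\end{enumerate}
\end{thrm}

\begin{rmrk}
We have written the functionals in the form in which the proofs of~\cite{vGP} use them. Embeddedness is tacit there. It cannot be omitted, because $\rho$ sees only the trace, and a circle traversed twice would have $\cG_\e\to-\infty$. Also, the expression $\ell(\gamma_i)\int_{\gamma_i}\kappa_i^2$ in the definition of $\cG_0$ in~\cite{vGP} is used there as $\ell(\gamma_i)$ times the integral over the parameter circle of length one, which is the arc length integral above.
\end{rmrk}

\subsection{Discussion}

\subsubsection{Comparison with the original proof}
The argument of~\cite{vGP}, which is the only earlier proof known to us, is shortened in four places.
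\begin{itemize}
\item For compactness and the lower bound, \cite{vGP} truncates the transverse profile, regularises the curvature by a differential equation, and improves weak convergence in several stages. We read off both results from one inequality for the Fourier coefficients of the tangent angle (Lemma~\ref{lem:fourier}).
\item For the upper bound, \cite{vGP} expands the torsion function to fourth order and estimates the error. We complete a square (Lemma~\ref{lem:bounds}).
\item For the approximation by embedded systems, \cite{vGP} quotes~\cite[Lemma~8.2]{PR}, which rests in turn on the desingularisation theory of~\cite{BM}. We prove what is needed directly (Lemmas~\ref{lem:sort} and~\ref{lem:separate}).
\item For open curves, \cite{vGP} uses barriers and exponential decay, and verifies $\alpha>0$ with the help of numerical integration. We use a linear cut-off, and $\alpha$ appears as the square of a norm (Section~\ref{sec:open}).
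\end{itemize}

\subsubsection{Origin of the ideas}
From~\cite{vGP} we keep the normal coordinates, the shape of the trial functions, the use of total curvature to bound lengths from below, the topological exclusion of crossings, and the cutting of an open tube along its straight parts. Our Fourier multiplier is the resolvent of their regularising equation, with a different constant. Trial functions depending on the distance to the boundary are classical~\cite{Polya}, and the upper bound is an instance of the complementary energy principle. Lemma~\ref{lem:coordinates} is a standard fact about sets of positive reach~\cite{Federer,GMSM}, and the identity in the proof of Lemma~\ref{lem:ends} is the IMS localisation formula~\cite{Simon}.

Describing a system by graphs in small rectangles, and moving these graphs apart, goes back to~\cite{BDP,BM}. The economy in our version is that all contacts in a rectangle are removed at once, whatever their structure, and that a limiting parametrisation is found only afterwards, by compactness. A related recovery theorem for space curves, which starts from given embedded approximants, appears in~\cite[Appendix~A]{RvdM}.

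Apart from basic facts on Sobolev functions and smooth embeddings, we quote only Brouwer's fixed point theorem for a disc and Hopf's Umlaufsatz~\cite{Hopf}. The latter states that the tangent of a simple closed regular $C^1$ plane curve turns through a total angle $\pm2\pi$.

\subsection{Structure of the paper}

Section~\ref{sec:formal} explains where the constant $2/45$ comes from, and Section~\ref{sec:systems} fixes the terminology. The exact formula and the two bounds that follow from it are derived in Section~\ref{sec:tube}. Theorems~\ref{th:compact} and~\ref{th:gamma} are proved in Section~\ref{sec:proofs}, and~\eqref{eq:devel} in Section~\ref{sec:open}.

\section{A formal calculation}\label{sec:formal}

Let $s$ be arc length and $\e t$, with $|t|<1$, the signed distance to the curve. In a straight strip the optimal function is $\frac12\e^2(1-t^2)$. Suppose that we add a correction $\e^3v(s,t)$ which vanishes at $t=\pm1$. To leading order the gain per unit length turns out to be
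\[
\e^5\int_{-1}^1(2t\kappa v-v_t^2)\,dt .
\]
This is largest for $v=\kappa\zeta$, where
\[
\zeta(t):=\tfrac16t(1-t^2),\qquad -\zeta''=t,\qquad\zeta(\pm1)=0 .
\]
Direct integration gives
\begin{equation}\label{eq:zeta}
\int_{-1}^1t\zeta\,dt=\int_{-1}^1\zeta'^2\,dt=\frac2{45},\qquad
\int_{-1}^1\frac{\zeta^2}{1-t^2}\,dt=\frac1{135}<\frac2{45},
\end{equation}
so the expected gain is $\frac2{45}\e^5\kappa^2$. Only $\zeta$ and the values~\eqref{eq:zeta} are used below. The finiteness of the last integral is the reason why $\zeta$ need not be truncated.

\section{Systems of closed curves}\label{sec:systems}

Let $\T=\R/\Z$ and $k\in\{1,2\}$. A \emph{$W^{k,2}$-system} is a finite family $\G=\{\gamma_i\}_{i=1}^m$ of maps $\gamma_i\in W^{k,2}(\T;\R^2)$ of constant speed $|\gamma_i'|=\ell(\gamma_i)>0$. Its trace is $(\G):=\bigcup_i\gamma_i(\T)$, its length is $\ell(\G):=\sum_i\ell(\gamma_i)$, and $T_\e\G:=\{x:\dist(x,(\G))<\e\}$. Its \emph{multiplicity} is
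\[
\theta_\G(x):=\#\{(i,\sigma):\gamma_i(\sigma)=x\},\qquad x\in\R^2 .
\]
Systems with the same multiplicity function are \emph{equivalent}, and $SC^{k,2}$ is the set of classes that contain a $W^{k,2}$-system. Classes \emph{converge in $SC^{1,2}$} if they and their limit have representatives, eventually all with the same number of curves, that converge curve by curve in $W^{1,2}(\T;\R^2)$.

We also parametrise a $W^{2,2}$-system by arc length, as a map $s\mapsto\gamma(s)$ on a disjoint union $M$ of circles. The unit tangent $\tau$, the normal $\nu$ and the curvature $\kappa$ then satisfy $\tau_s=\kappa\nu$ and $\nu_s=-\kappa\tau$. The \emph{length measure} $\mu_\G=\theta_\G\mathcal H^1$ is given by $\int\varphi\,d\mu_\G=\int_M\varphi(\gamma(s))\,ds$.

\begin{lmm}\label{lem:basic}\
\begin{enumerate}
\item[(a)] A $W^{1,2}$-system equivalent to an embedded system is an embedded $W^{2,2}$-system.
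\item[(b)] $\cG_0$ does not depend on the choice of a $W^{2,2}$-representative.
\item[(c)] Two $W^{2,2}$-systems with the same length measure are equivalent.
\item[(d)] A smooth embedded system has $\rho>0$.
\end{enumerate}
\end{lmm}

\begin{proof}
(a) Each of its curves maps $\T$ injectively into, hence onto, a component of the trace. Having constant speed, it is one of the given curves up to a shift or reversal of the parameter.

(b) (Compare~\cite[Lemma~3.9]{BM}.) Transverse crossings are the points where the tangent cone of the trace is not a line. Next, two $W^{2,2}$ arcs have the same $\kappa^2$ at $\mathcal H^1$-almost every common point. Indeed, transverse intersections are isolated, and near a tangential one the arcs are graphs of functions $f,g$, with $f''=g''$ a.e.\ on $\{f=g\}$. Thus $\int_\G\kappa^2=\int\kappa^2\theta_\G\,d\mathcal H^1$ depends only on the class.

(c) Finitely many $C^1$ branches pass through a point $x$, so $\theta_\G(x)=\lim_{r\to0}\mu_\G(B(x,r))/2r$.

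(d) Triples with $r(x,y,z)\to0$ would accumulate at a single point, near which the trace is the graph of a smooth function $f$. But on this graph $1/r$ is at most twice the modulus of a second divided difference of $f$, hence at most $\sup|f''|$.
\end{proof}

\section{Parametrising the tubular neighbourhood}\label{sec:tube}

In this section $\G$ is embedded and $\rho(\G)\ge\e$. We put
\[
\Psi(s,t):=\gamma(s)+\e t\nu(s),\qquad J(s,t):=1-\e t\kappa(s).
\]

\begin{lmm}\label{lem:coordinates}
We have $|\kappa|\le1/\e$ a.e. The map $\Psi:M\times(-1,1)\to T_\e\G$ is a Lipschitz bijection with locally Lipschitz inverse, and $\dist(\Psi(s,t),(\G))=\e|t|$.
\end{lmm}

\begin{proof}
For distinct $x,y,z\in(\G)$ the law of sines gives $2\e\sin\angle yxz\le|y-z|$. Letting $z$ tend to $x=\gamma(s)$ along the curve, we obtain
\begin{equation}\label{eq:reach}
2\e\,|(y-x)\cdot\nu(s)|\le|y-x|^2\qquad\text{for all }y\in(\G).
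\end{equation}
Taylor expansion of $y=\gamma(s+h)$ shows that $|\kappa|\le1/\e$ a.e., so $\Psi$ is Lipschitz. Let $p=\Psi(s,t)$, $\tilde p=\Psi(\tilde s,\tilde t)$ and $\tilde x=\gamma(\tilde s)$. Applying~\eqref{eq:reach} at both $x$ and $\tilde x$ gives
\[
(p-\tilde p)\cdot(x-\tilde x)\ge\bigl(1-\tfrac12|t|-\tfrac12|\tilde t|\bigr)|x-\tilde x|^2 .
\]
Since $\gamma$ is a $C^1$ embedding, $\Psi$ is therefore injective, and $s$ and $t=(p-x)\cdot\nu(s)/\e$ are locally Lipschitz functions of $p$. Finally, each $p\in T_\e\G$ lies on the normal through a nearest point of $(\G)$, so that $p=\Psi(s,t)$ with $\e|t|=\dist(p,(\G))$.
\end{proof}

Call $v:M\times[-1,1]\to\R$ \emph{admissible} if it is Lipschitz and vanishes at $t=\pm1$. For measurable $I\subset M$ set
\[
\cQ_I(v):=\int_I\int_{-1}^1\Bigl(2t\kappa v-Jv_t^2-\e^2\frac{v_s^2}J\Bigr)\,dt\,ds\in[-\infty,\infty).
\]

\begin{lmm}\label{lem:identity}
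Let $v$ be admissible, and define $u$ by $u\circ\Psi=\frac12\e^2(1-t^2)+\e^3v$. Then
\begin{equation}\label{eq:identity}
\int_{\Psi(I\times(-1,1))}\bigl(2u-|\nabla u|^2\bigr)\,dx=\frac23\e^3|I|+\e^5\cQ_I(v).
\end{equation}
Consequently $\cG_\e(\G)=\sup\{\cQ_M(v):v\text{ admissible}\}$.
\end{lmm}

\begin{proof}
The vectors $\Psi_s=J\tau$ and $\Psi_t=\e\nu$ are orthogonal, and $J\ge1-|t|>0$. Hence $dx=\e J\,dt\,ds$, and
\[
\e J\bigl(2u-|\nabla u|^2\bigr)=\e^3J(1-2t^2)+2\e^4J(tv)_t-\e^5\Bigl(Jv_t^2+\e^2\frac{v_s^2}J\Bigr).
\]
Since $\int_{-1}^1J(1-2t^2)\,dt=\frac23$ and $\int_{-1}^1J(tv)_t\,dt=\e\kappa\int_{-1}^1tv\,dt$, we obtain~\eqref{eq:identity}.

Every $u\in C_c^\infty(T_\e\G)$ comes from an admissible $v$. Conversely, if $\cQ_M(v)$ is finite, then $u$ is locally Lipschitz, has finite Dirichlet integral, and tends to zero at the boundary. It therefore belongs to $W_0^{1,2}(T_\e\G)$.
\end{proof}

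\begin{lmm}\label{lem:bounds}
For every Lipschitz function $\phi$ on $M$ and every admissible $v$,
\[
\cQ_I(\phi\zeta)\ge\frac2{45}\int_I\bigl(2\kappa\phi-\phi^2-\e^2\phi_s^2\bigr)\,ds,\qquad
\cQ_I(v)\le\frac2{45}\int_I\frac{\kappa^2}{1-\e^2\kappa^2}\,ds .
\]
\end{lmm}

\begin{proof}
If $h(t)\ge0$ is even, averaging over $t$ and $-t$ gives
\[
\int_{-1}^1hJ\,dt=\int_{-1}^1h\,dt,\qquad\int_{-1}^1\frac hJ\,dt=\int_{-1}^1\frac{h}{1-\e^2\kappa^2t^2}\,dt .
\]
The first inequality now follows from~\eqref{eq:zeta} and $\e^2\kappa^2\le1$. For the second we use $t=-\zeta''$, integrate by parts, and complete the square:
\[
\int_{-1}^1(2t\kappa v-Jv_t^2)\,dt=\int_{-1}^1(2\kappa\zeta'v_t-Jv_t^2)\,dt\le\kappa^2\int_{-1}^1\frac{\zeta'^2}J\,dt\le\frac2{45}\,\frac{\kappa^2}{1-\e^2\kappa^2}.\qedhere
\]
\end{proof}

\begin{crllr}\label{cor:bounds}
For every Lipschitz function $\phi$ on $M$,
\begin{equation}\label{eq:twosided}
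\frac2{45}\int_\G\bigl(2\kappa\phi-\phi^2-\e^2\phi_s^2\bigr)\le\cG_\e(\G)\le\frac2{45}\int_\G\frac{\kappa^2}{1-\e^2\kappa^2}.
\end{equation}
In particular, a fixed smooth embedded system satisfies $\cG_\e(\G)=\cG_0(\G)+O(\e^2)$ as $\e\to0$.
\end{crllr}

\begin{proof}
Combine Lemmas~\ref{lem:identity} and~\ref{lem:bounds}. For the last statement use Lemma~\ref{lem:basic}(d) and take $\phi=\kappa$.
\end{proof}

\section{Proof of Theorems~\ref{th:compact} and~\ref{th:gamma}}\label{sec:proofs}

\subsection{Reduction to single curves}

If $\cG_\e(\G)<\infty$, the tubes around the curves of $\G$ are disjoint by Lemma~\ref{lem:coordinates}. Hence
\begin{equation}\label{eq:sum}
\cG_\e(\G)=\sum_{i=1}^m\cG_\e(\gamma_i).
\end{equation}

\subsection{Trial functions}

Let $\gamma$ be a single embedded curve of length $\ell$, parametrised by $\sigma=s/\ell\in\T$, and identify $\R^2$ with $\mathbb C$. By the Umlaufsatz we can write
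\[
\gamma'(\sigma)=\ell e^{\ii\vartheta(\sigma)},\qquad\vartheta(\sigma)=\pm2\pi\sigma+\sum_{k\in\Z}a_ke^{2\pi\ii k\sigma},\qquad a_0\in[0,2\pi).
\]

\begin{lmm}\label{lem:fourier}
With $\lambda_k:=1+(2\pi\e k/\ell)^2$ we have
\begin{equation}\label{eq:fourier}
\cG_\e(\gamma)\ge\frac{8\pi^2}{45\,\ell}\Bigl(1+\sum_{k\in\Z}\frac{k^2|a_k|^2}{\lambda_k}\Bigr).
\end{equation}
\end{lmm}

\begin{proof}
We may assume that $\rho(\gamma)\ge\e$. The Fourier coefficients of $\kappa=\vartheta'/\ell$ are $c_0=\pm2\pi/\ell$ and $c_k=2\pi\ii ka_k/\ell$ for $k\ne0$. For the real function $\phi=\sum_{|k|\le N}\lambda_k^{-1}c_ke^{2\pi\ii k\sigma}$, the left-hand side of~\eqref{eq:twosided} equals $\frac2{45}\ell\sum_{|k|\le N}|c_k|^2/\lambda_k$. Let $N\to\infty$.
\end{proof}

\subsection{Step 1: bounding the number of curves}

Let $\G^n$ be as in Theorem~\ref{th:compact}, with $\cG_{\e_n}(\G^n)\le\Lambda$, and fix any representatives. They are embedded by Lemma~\ref{lem:basic}(a). By~\eqref{eq:fourier} the terms in~\eqref{eq:sum} are positive. Each curve therefore has energy at most $\Lambda$ and, by~\eqref{eq:fourier} again, length at least $8\pi^2/(45\Lambda)$. As the total length is bounded, we can pass to a subsequence along which $\G^n=\{\gamma_i^n\}_{i=1}^m$ with $m$ fixed.

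\subsection{Step 2: convergence of each curve}

Fix $i$, and let $\ell_n$, $\vartheta_n$, $a_k^n$, $\lambda_k^n$ belong to $\gamma_i^n$. For $|k|\ge N\ge1$ we have $\lambda_k^n/k^2\le N^{-2}+(2\pi\e_n/\ell_n)^2$. Thus~\eqref{eq:fourier} gives
\begin{equation}\label{eq:tail}
\sum_{|k|\ge N}|a_k^n|^2\le C\bigl(N^{-2}+\e_n^2\bigr),
\end{equation}
with $C$ independent of $n$ and $N$. Choose a subsequence along which the sign in $\vartheta_n$ is constant, $\gamma_i^n(0)$ converges, $\ell_n\to\ell>0$, and $a_k^n\to a_k$ for every $k$. By~\eqref{eq:tail}, $\limsup_n\sum_k|a_k^n-a_k|^2\le4CN^{-2}$ for every $N$, so $\vartheta_n$ converges in $L^2(0,1)$ to a function $\vartheta$. Hence $\gamma_i^n$ converges in $W^{1,2}(\T;\R^2)$ to a curve $\gamma_i$ with $\gamma_i'=\ell e^{\ii\vartheta}$.

Since $\lambda_k^n\to1$, Fatou's lemma applied to~\eqref{eq:fourier} shows that $\sum_kk^2|a_k|^2<\infty$. So $\gamma_i\in W^{2,2}(\T;\R^2)$, and by Parseval's identity
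\begin{equation}\label{eq:lsc}
\frac2{45}\int_{\gamma_i}\kappa^2=\frac{8\pi^2}{45\,\ell}\Bigl(1+\sum_kk^2|a_k|^2\Bigr)\le\liminf_{n\to\infty}\cG_{\e_n}(\gamma_i^n).
\end{equation}
Doing this for $i=1,\dots,m$ produces a limit system $\G=\{\gamma_i\}_{i=1}^m$.

\subsection{Step 3: absence of transverse crossings}

Suppose that $\gamma_i(\sigma_1)=\gamma_j(\sigma_2)$ with linearly independent tangents, where $i=j$ is allowed. For $z\in\R^2$ put $h(z):=\gamma_i(\sigma_1+z_1)-\gamma_j(\sigma_2+z_2)$, and define $h_n$ in the same way from $\G^n$. The matrix $A:=Dh(0)$ is invertible. Choose $r>0$ so small that the two parameter intervals involved in the disc $|z|\le r$ are disjoint, and that $|z-A^{-1}h(z)|\le r/2$ on this disc.

As $h_n\to h$ uniformly, $z\mapsto z-A^{-1}h_n(z)$ maps the disc into itself for large $n$. By Brouwer's theorem $h_n$ has a zero there, which is impossible because $\G^n$ is embedded. Thus $\G\in\mathcal S_0$, and Theorem~\ref{th:compact} is proved.\qed

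\subsection{Proof of the lower bound}

Let $\G^n\to\G$, and take representatives that converge in $W^{1,2}$. We may assume that the lower limit of the energies is finite and, after passing to a subsequence, that it is a limit. The traces and lengths are bounded, so Steps 1--3 apply to these representatives. The limit found there must be $\G$. Hence $\G\in\mathcal S_0$, and summing~\eqref{eq:lsc} over $i$ proves part~(1) of Theorem~\ref{th:gamma}.\qed

\subsection{Proof of the upper bound}

By Corollary~\ref{cor:bounds}, the task is to approximate a system in $\mathcal S_0$ by smooth embedded ones. The first observation is that graphs which meet only tangentially can be put in order at no cost.

\begin{lmm}\label{lem:sort}
Let $f_1,\dots,f_k\in W^{2,2}(a,b)$ be such that $f_i'=f_j'$ at every point of $[a,b]$ where $f_i=f_j$. Then there are $g_1\le\dots\le g_k$ in $W^{2,2}(a,b)$ such that the list $(g_i,g_i')_{i=1}^k$ is a permutation of $(f_i,f_i')_{i=1}^k$ at every point of $[a,b]$. Almost everywhere the same holds with the second derivatives included.
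\end{lmm}

\begin{proof}
First let $k=2$ and $h:=f_1-f_2$. The positive part $h^+$ has weak derivative $p:=\mathbf 1_{\{h>0\}}h'$. Given $x<y$, integrate $h''$ over the components of $\{h>0\}\cap(x,y)$. Since $h'$ vanishes at the zeros of $h$, only an endpoint at $x$ or $y$ can contribute, and we find
\[
\int_x^y\mathbf 1_{\{h>0\}}h''=p(y)-p(x).
\]
Thus $h^+\in W^{2,2}(a,b)$, and $g_1:=f_1-h^+$, $g_2:=f_2+h^+$ have the required properties.

For general $k$, apply this operation in turn to the pairs of indices $(1,2),\dots,(1,k)$, $(2,3),\dots,(k-1,k)$. The hypothesis survives each step, as it involves only the unordered list of values and slopes.
\end{proof}

Sorting changes the way in which arcs are joined into closed curves. We therefore compare $W^{2,2}$-systems by a distance that ignores parametrisation:
\[
d(\G,\tilde\G):=\Bigl|\int_\G\kappa^2-\int_{\tilde\G}\kappa^2\Bigr|+\sup\Bigl\{\int\varphi\,d(\mu_\G-\mu_{\tilde\G}):|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Bigr\}.
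\]
Small $W^{2,2}$-perturbations of finitely many regular arcs are small in $d$.

\begin{lmm}\label{lem:separate}
For every $\G\in\mathcal S_0$ there are smooth embedded systems $\G^j$, contained in a common bounded set, with $d(\G^j,\G)\to0$.
\end{lmm}

\begin{proof}
Consider an open rectangle $R=(a,b)\times(c,c')$ in some Cartesian coordinates. Call $R$ \emph{adapted} to a system if the system avoids the closed top and bottom sides of $R$ and has no vertical tangent in $\overline R$. This says that the compact set of pairs (point, tangent line) of the system is disjoint from a certain closed set. The property therefore persists when the points and tangent lines are changed slightly.

Each $x\in(\G)$ is the centre of an adapted square. Indeed, take $x$ as origin and the common tangent of the finitely many branches through $x$ as horizontal axis. Near $x$ the system consists of these branches, which have slope less than $\frac12$ in modulus, so every small square will do. Fix adapted rectangles $R_1,\dots,R_N$ that cover $(\G)$.

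\smallskip
\emph{Removing the multiple points in one rectangle.} Let $R=(a,b)\times(c,c')$ be one of these rectangles. In $\overline R$ the horizontal component of the unit tangent is bounded away from zero, and the curves can leave only through the vertical sides. The part of $\G$ in $\overline R$ therefore consists of the graphs of finitely many $W^{2,2}$ functions $f_1,\dots,f_k:[a,b]\to(c,c')$, to which Lemma~\ref{lem:sort} applies. For small $\delta>0$ replace these graphs by those of
\[
g_i^\delta(\xi):=g_i(\xi)+i\,\delta\,(\xi-a)^2(b-\xi)^2,\qquad i=1,\dots,k .
\]
The new graphs stay between the heights $c$ and $c'$, and they are pairwise disjoint over $(a,b)$. At $\xi=a$ and at $\xi=b$ they have the same list of values and slopes as the old ones. They can thus be attached one-to-one to the $2k$ loose ends left outside $R$, with matching tangents. The resulting closed curves are $C^1$ and piecewise $W^{2,2}$. After reparametrisation they form a $W^{2,2}$-system $\G_\delta$.

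The system $\G_\delta$ has no multiple point in $R$, and outside $R$ it has the same multiplicities and tangent lines as $\G$. In particular it has no transverse crossings. By Lemma~\ref{lem:sort}, the choice $\delta=0$ leaves the length measure, the integral of $\kappa^2$, and the set of pairs (point, tangent line) unchanged. Hence $d(\G_\delta,\G)\to0$ as $\delta\to0$, and all of $R_1,\dots,R_N$ are adapted to $\G_\delta$ for small $\delta$.

\smallskip
\emph{Conclusion.} Apply this operation to $R_1,\dots,R_N$ one after the other, each time to the system just obtained and with a new, sufficiently small $\delta$. Each step deletes the multiple points in one rectangle and creates none. After $N$ steps we have an embedded system in the open set $\bigcup_lR_l$, as close to $\G$ in $d$ as we wish. Finally we mollify its curves and reparametrise them to constant speed. Mollification converges in $W^{2,2}$, hence in $C^1$, and embeddings of $M$ form an open set in $C^1$.
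\end{proof}

We can now prove part~(2) of Theorem~\ref{th:gamma}. If $\G\notin\mathcal S_0$, the constant sequence will do. Otherwise take $\G^j$ from Lemma~\ref{lem:separate}, so that $\ell(\G^j)\to\ell(\G)$ and $\cG_0(\G^j)\to\cG_0(\G)$. By Corollary~\ref{cor:bounds} there are $\delta_j\downarrow0$ such that
\begin{equation}\label{eq:recovery}
\cG_\e(\G^j)\le\cG_0(\G^j)+1/j\qquad\text{for all }\e\le\delta_j .
\end{equation}
Apply Theorem~\ref{th:compact} with the widths $\delta_j$. Along a subsequence, which we relabel, $\G^j$ converges in $W^{1,2}$ to a $W^{2,2}$-system $\tilde\G$. The measures $\mu_{\G^j}$ then converge weakly both to $\mu_{\tilde\G}$ and to $\mu_\G$. By Lemma~\ref{lem:basic}(c) the two systems are equivalent, that is, $\G^j\to\G$ in $SC^{1,2}$.

For large $n$ let $j(n)$ be the largest $j$ with $\e_n\le\delta_j$. Then $j(n)\to\infty$, and by~\eqref{eq:recovery} the sequence $\G^{j(n)}$ has the required properties.\qed

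\section{Open curves}\label{sec:open}

Let $D:=\{x\in\R^2:|x|<1,\ x_1>0\}$, and let $\omega:=\bigl((-\infty,0]\times(-1,1)\bigr)\cup D$ be a half-strip with a round cap. For a function $q$ on a subdomain of $\omega$ containing $D$ write
\[
P(q):=2\int_Dq-\int|\nabla q|^2,
\]
where the last integral extends over that subdomain. We define
\begin{equation}\label{eq:alpha}
\alpha:=\sup\{P(q):q\in W_0^{1,2}(\omega)\}=\|\mathbf 1_D\|_{H^{-1}(\omega)}^2 .
\end{equation}
Vertical sections of $\omega$ have length at most $2$, so Poincar\'e's inequality $\int q^2\le\int|\nabla q|^2$ holds and $\alpha$ is finite. It is positive because $\mathbf 1_D\ne0$.

\begin{thrm}\label{th:open}
Let $\gamma\in C^\infty([0,1];\R^2)$ be a simple curve of constant speed which is straight near both of its ends. Then~\eqref{eq:devel} holds, with the constant $\alpha>0$ of~\eqref{eq:alpha}.
\end{thrm}

Since~\eqref{eq:devel} determines $\alpha$, this is the same constant as in~\cite{vGP}.

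\subsection{Overview of the proof}

Use arc length $s\in[0,\ell]$, and fix $\eta\in(0,\ell/2)$ such that $\kappa=0$ outside $I:=(\eta,\ell-\eta)$. Put $L:=\eta/\e$ and $\omega_L:=\omega\cap\{x_1>-L\}$. Let $X_L$ be the space of functions in $W^{1,2}(\omega_L)$ with zero trace on $\partial\omega_L\cap\partial\omega$, and set
\[
\alpha_L^-:=\sup_{W_0^{1,2}(\omega_L)}P,\qquad\alpha_L^+:=\sup_{X_L}P .
\]
Extension by zero and restriction show that $\alpha_L^-\le\alpha\le\alpha_L^+$.

\begin{lmm}\label{lem:cut}
For small $\e$,
\[
2\alpha_L^-\e^4+\frac2{45}\e^5\int_\gamma(\kappa^2-\e^2\kappa_s^2)\le F(T_\e\gamma)-\frac23\e^3\ell\le2\alpha_L^+\e^4+\frac2{45}\e^5\int_\gamma\frac{\kappa^2}{1-\e^2\kappa^2}.
\]
\end{lmm}

\begin{lmm}\label{lem:ends}
We have $\alpha_L^-\ge(1-L^{-2})\,\alpha_L^+$.
\end{lmm}

The second lemma gives $\alpha_L^\pm=\alpha+O(\e^2)$, and the first then yields Theorem~\ref{th:open}.

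\subsection{Proof of Lemma~\ref{lem:cut}}

For small $\e$ the tube is the disjoint union of two half-discs and the diffeomorphic image of $[0,\ell]\times(-1,1)$ under $\Psi$. On the latter, the computations behind~\eqref{eq:identity} and Lemma~\ref{lem:bounds} remain valid, since they involve only one cross-section at a time. Write
\[
u=\tfrac12\bigl(\e^2-\dist(\cdot,(\gamma))^2\bigr)+z,
\]
with $z$ Lipschitz and zero on $\partial T_\e\gamma$, and let $v:=\e^{-3}z\circ\Psi$. On a half-disc, with the origin at its centre,
\[
2u-|\nabla u|^2=(\e^2-2|x|^2)+2\Div(zx)-2z-|\nabla z|^2 .
\]
The first term integrates to zero. So does the second, because $z$ vanishes on the arc and $x$ is tangent to the diameter. On the adjacent straight piece, \eqref{eq:identity} gives the contribution $\frac23\e^3\eta-\int|\nabla z|^2$.

After a rigid motion each end, consisting of a half-disc and a straight piece, becomes $\e\omega_L$. Let $q_1,q_2\in X_L$ be the functions $-\e^{-2}z(\e\,\cdot)$ at the two ends. Adding all contributions, we find
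\[
\int_{T_\e\gamma}\bigl(2u-|\nabla u|^2\bigr)=\frac23\e^3\ell+\e^4\bigl(P(q_1)+P(q_2)\bigr)+\e^5\cQ_I(v).
\]
Every $u\in C_c^\infty(T_\e\gamma)$ is of this form, so the upper bound follows from Lemma~\ref{lem:bounds}. For the lower bound take $v=\kappa\zeta$ over $I$, and arbitrary $q_1,q_2\in C_c^\infty(\omega_L)$. These choices fit together, as they all vanish at $s=\eta$ and $s=\ell-\eta$, and Lemma~\ref{lem:bounds} applies with $\phi=\kappa$.\qed

\subsection{Proof of Lemma~\ref{lem:ends}}

Let $q$ maximise $P$ on $X_L$; it exists by Poincar\'e's inequality. Then $\int\nabla q\cdot\nabla h=\int_Dh$ for all $h\in X_L$, and in particular $\int|\nabla q|^2=\int_Dq=\alpha_L^+$. The cut-off $\chi:=\min\{1,1+x_1/L\}$ equals $1$ on $D$, and $\chi q\in W_0^{1,2}(\omega_L)$. From the identity
\[
|\nabla(\chi q)|^2=\nabla q\cdot\nabla(\chi^2q)+q^2|\nabla\chi|^2
\]
and Poincar\'e's inequality we obtain $\int|\nabla(\chi q)|^2\le\alpha_L^++L^{-2}\alpha_L^+$. Therefore
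\[
\alpha_L^-\ge P(\chi q)\ge(1-L^{-2})\,\alpha_L^+ ,
\]
which proves the lemma and completes the proof of Theorem~\ref{th:open}.\qed

\end{document}
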